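\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\VC}{VCdim}

\title{A Short Proof of Bounded VC-Dimension for\\
Fixed-Radius Neighbourhoods in Unit-Cube Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang recently showed that radius-$r$ neighbourhoods in intersection graphs of unit cubes in $\R^3$ have VC-dimension at most $2^{2^{O(r)}}$, confirming a conjecture of Chan, Chang, Gao, Kisfaludi-Bak, Le, and Zheng.
We give a short proof whose only tool is the pigeonhole principle, and which improves the bound to $2^{O(r\log r)}$.
It follows a single quantity along walks: the number of bounding boxes that an axis-parallel line can meet.
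A separate construction gives the lower bound $2^{\Omega(r)}$.
\end{abstract}

\section{Introduction}

Bounds on the VC-dimension of neighbourhoods underlie several recent subquadratic algorithms for the diameter of geometric intersection graphs.
In the plane, Chang, Gao, and Le~\cite{CGL} obtained such a bound for pseudo-disks, and Chan, Chang, Gao, Kisfaludi-Bak, Le, and Zheng~\cite{Chan25} went on to compute the diameter of unit-disk and square graphs in truly subquadratic time.

For unit cubes in three dimensions, the bound has to depend on the radius.
The authors of~\cite{Chan26} settled radii two and three by a case analysis and conjectured that a bound exists for each radius.
Zhang~\cite{Zhang} proved their conjecture with a doubly exponential bound, gave a cubic lower bound, and asked whether the growth is polynomial.
To our knowledge, this is the only earlier proof for all radii.
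It is an induction on groups of points ordered in two coordinates.
Each round normalizes the coordinates, extracts an Erd\H{o}s--Szekeres subsequence, turns alternate groups into barriers, and recombines three set systems through the Sauer--Shelah lemma.
A further trace count combines all sequences of grid cells.

\paragraph*{Our results.}
For a finite set $P\subset\R^3$ of cube centres, the \emph{unit-cube graph} $G(P)$ joins distinct $p,q\in P$ when $\|p-q\|_\infty\le1$.
Let $N^r[v]$ be the set of vertices at graph distance at most $r$ from $v$.
A set $X\subseteq P$ is \emph{shattered} at radius $r$ if each of its subsets equals $N^r[v]\cap X$ for some $v\in P$.
As in~\cite{Zhang}, we study the largest possible size of such a set,
\[
 f^*(r)=\sup_{P}\ \VC\bigl(P,\{N^r[v]:v\in P\}\bigr).
\]
Radius-zero neighbourhoods are singletons, so $f^*(0)=1$.
Our main result contains Theorem~1 of~\cite{Zhang}.

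\begin{theorem}\label{thm:upper}
For every integer $r\ge1$, we have $f^*(r)<(60r)^{12r}$.
In particular, $f^*(r)\le2^{O(r\log r)}\le2^{2^{O(r)}}$, whatever the number of vertices.
\end{theorem}

The entire proof is in Section~\ref{sec:upper} and relies on no outside result.
It needs no monotone subsequences, barriers, or trace counting.
Section~\ref{sec:lower}, which is independent of that proof, answers Zhang's question in the negative.

\begin{theorem}\label{thm:lower}
For every integer $r\ge3$, we have $f^*(r)\ge2^{\lfloor(r-1)/2\rfloor}$.
\end{theorem}

\paragraph*{Proof ideas.}
Take disjoint $n$-element subsets $A,B$ of a shattered set.
Each pair $(a,b)\in A\times B$ has a witness whose neighbourhood meets $A\cup B$ in just $a$ and $b$.
Arrange the witnesses in an $n\times n$ array, and enclose each row and each column in its bounding box.
We discard entries until every axis-parallel line meets few row boxes and few column boxes.
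For fixed $r$, this costs only a polylogarithmic factor, because we can walk from $A$ or $B$ to the witnesses one edge at a time, keeping the most common dyadic scale at each edge.
On the other hand, two such families of boxes have only $O(n)$ intersecting pairs.
Comparing the two counts bounds $n$.

The passage from cubes to dominance relations between grid cells is due to~\cite{Chan26}.
From~\cite{Zhang} we take the plan of carrying an invariant for groups of points from step to step, and the use of a point that minimizes the one uncontrolled coordinate.
Arguing from witnesses of pairs goes back to Chepoi, Estellon, and Vax\`es~\cite{CEV} and to Bousquet and Thomass\'e~\cite{BT}.
Passing to ranks, dyadic pigeonholing, and charging box intersections to corners are standard devices; see~\cite{CKS} for related counting with boxes.
The new ingredient is the invariant, together with Lemma~\ref{lem:step}, which maintains it.

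\section{Bounding boxes along walks}\label{sec:upper}

We begin with two lemmas on arrays of points, and then apply them to walks in $G(P)$.

\subsection{Arrays and their depth}

For $p,q\in\R^3$, write $p\le q$ if $p_d\le q_d$ for $d=1,2,3$.
The \emph{bounding box} of a finite nonempty set is the smallest product of three closed intervals containing it.
Its \emph{corner} is the coordinatewise minimum of the set.

Fix sets $A,B$ of size $n\ge1$, and put
\[
 L=2\log_2 n+3.
\]
Let $E\subseteq A\times B$.
The entry $(a,b)$ lies in \emph{row} $a$ and \emph{column} $b$.
Given a map $u\colon E\to\R^3$, each nonempty row $a$ has a \emph{row box}, namely the bounding box of $\{u(a,b):(a,b)\in E\}$.
The \emph{row depth} of $u$ on $E$ is the largest number of rows whose boxes meet one axis-parallel line.
Column boxes and column depth are defined symmetrically.
Deleting entries cannot increase either depth.
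Applying a monotone bijection of $\R$ to a coordinate changes neither.

\begin{lemma}[Small depth forces few entries]\label{lem:sparse}
If $y\colon E\to\R^3$ has row depth and column depth at most $D$, then $|E|\le6Dn$.
\end{lemma}

\begin{proof}
For $(a,b)\in E$, the boxes of row $a$ and column $b$ share the point $y(a,b)$.
So in each coordinate, the left endpoint of one box lies in the interval of the other.
The same box supplies this endpoint in at least two of the three coordinates.
The line through its corner in the remaining direction then meets the other box.
Charge $(a,b)$ to the first box and this direction.
There are at most $2n$ boxes and three directions, and each combination is charged at most $D$ times.
\end{proof}

\subsection{One dominance step}

\begin{lemma}[Propagating small depth]\label{lem:step}
Let $u,w\colon E\to\R^3$ satisfy
\begin{enumerate}
\item[(i)] $u(e)\le w(e)$ for every $e\in E$;
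\item[(ii)] $u(e')\le w(e)$ only if $e$ and $e'$ lie in the same row.
\end{enumerate}
If $u$ has row depth at most $D$ on $E$, then $w$ has row depth at most $3D+1$ on some $E'\subseteq E$ with $|E'|\ge|E|/L^3$.
\end{lemma}

\begin{proof}
At most $2n^2$ points are involved.
After applying an increasing bijection to each coordinate, we may assume that they lie in $\{1,\ldots,2n^2\}^3$.
Let $U_a$ be the row box of $u$ in row $a$, and let $c(a)$ be its corner.

\smallskip\noindent\emph{Few corners lie below $w(e)$.}
We claim that, for every $e\in E$,
\begin{equation}\label{eq:few}
 |\{a:c(a)\le w(e)\}|\le3D+1.
\end{equation}
Suppose that $c(a)\le w(e)$ and that $a$ is not the row of $e$.
Call a coordinate $d$ \emph{long} if $U_a$ extends strictly above $w(e)_d$ in that coordinate.
If at most one coordinate were long, we could choose $e'$ in row $a$ with $u(e')$ smallest in that coordinate, or arbitrarily if there is none.
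This would give $u(e')\le w(e)$, contrary to~(ii).
Hence two coordinates are long, and in both of them the interval of $U_a$ contains $w(e)_d$.
Thus $U_a$ meets one of the three axis-parallel lines through $w(e)$.
At most $3D$ rows do so, and adding the row of $e$ gives~\eqref{eq:few}.

\smallskip\noindent\emph{Choosing a scale.}
For an entry $e$ in row $a$, condition~(i) shows that $w(e)-c(a)$ has coordinates in $\{0,\ldots,2n^2-1\}$.
Round each of them down to a member of $\{0,1,2,4,8,\ldots\}$.
At most $L^3$ vectors can result.
Let $\lambda$ be the most frequent one, and let $E'$ consist of the entries that produce it.
Then $|E'|\ge|E|/L^3$, and
\begin{equation}\label{eq:scale}
 c(a)+\lambda\le w(e)\le c(a)+2\lambda
 \qquad\text{for all $e\in E'$ in row $a$.}
\end{equation}
The same bounds hold for every point of the row box $W_a$ of $w$ on $E'$.

\smallskip\noindent\emph{The new depth.}
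Consider an axis-parallel line that meets some of the boxes $W_a$.
By symmetry, let it be $\{(x_1,x_2)\}\times\R$.
Among the rows whose boxes it meets, choose $a$ with $c(a)_3$ largest, and take any $e\in E'$ in row $a$.
If the line meets $W_{a'}$, then~\eqref{eq:scale} gives
\[
 c(a')_d\le x_d-\lambda_d\le c(a)_d+\lambda_d\le w(e)_d
 \qquad(d=1,2).
\]
Also $c(a')_3\le c(a)_3\le w(e)_3$.
So $c(a')\le w(e)$, and by~\eqref{eq:few} there are at most $3D+1$ such rows $a'$.
\end{proof}

\subsection{Unit-cube neighbourhoods}

We may assume that no two points of $P$ share an axis-parallel line.
Indeed, scaling $P$ by a factor slightly below one keeps the graph and leaves no pair at $\ell_\infty$ distance exactly one.
A sufficiently small generic perturbation then keeps the graph as well.

A \emph{cell} is a set $\alpha+[0,1)^3$ with $\alpha\in\mathbb Z^3$.
Given cells with indices $\alpha$ and $\beta$, let $\sigma$ be the reflection that negates the coordinates $d$ with $\alpha_d<\beta_d$.
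For $p$ in the first cell and $q$ in the second,
\begin{equation}\label{eq:dominance}
 \|p-q\|_\infty\le1
 \quad\Longleftrightarrow\quad
 \sigma p\le\sigma q+\one,
 \qquad\text{where }\one=(1,1,1).
\end{equation}
This is because $q_d-p_d\le1$ is automatic when $\alpha_d\ge\beta_d$, while $p_d-q_d\le1$ is automatic when $\alpha_d<\beta_d$.

\begin{lemma}[Walking to the witnesses]\label{lem:walk}
Let $A\subseteq P$ lie in one cell, and let $y\colon A\times B\to P$ satisfy $N^r[y(a,b)]\cap A=\{a\}$ for all $(a,b)$.
Then every $E\subseteq A\times B$ has a subset of size at least $|E|/(3L)^{3r}$ on which $y$ has row depth at most $4^r$.
\end{lemma}

\begin{proof}
For each $e=(a,b)$, fix a walk $a=p_0(e),p_1(e),\ldots,p_r(e)=y(e)$ in $G(P)$, allowing consecutive vertices to coincide.
For $0\le t<r$, we have
\begin{equation}\label{eq:private}
 \|p_t(e')-p_{t+1}(e)\|_\infty\le1
 \quad\Longrightarrow\quad
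 \text{$e$ and $e'$ lie in the same row,}
\end{equation}
since switching from the walk of $e'$ to that of $e$ puts $p_0(e')$ in $N^r[y(e)]\cap A$.

We construct sets $E=E_0\supseteq\cdots\supseteq E_r$ such that $p_t(E_t)$ lies in one cell and $p_t$ has row depth at most $4^t$ on $E_t$.
Both conditions hold for $t=0$, because the row boxes are then single points of $A$, no two on an axis-parallel line.

Given $E_t$ with $t<r$, the points $p_{t+1}(E_t)$ occupy at most $27$ cells.
Choose $F\subseteq E_t$ with $|F|\ge|E_t|/27$ such that $p_{t+1}(F)$ lies in one cell.
By~\eqref{eq:dominance} and~\eqref{eq:private}, the maps $u=\sigma p_t$ and $w=\sigma p_{t+1}+\one$ satisfy (i) and~(ii) of Lemma~\ref{lem:step} on $F$.
That lemma gives $E_{t+1}\subseteq F$ on which $w$, and hence $p_{t+1}$, has row depth at most $3\cdot4^t+1\le4^{t+1}$.
Since $|E_{t+1}|\ge|E_t|/(3L)^3$, the set $E_r$ is as required.
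\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $n=(30r)^{12r}$, and suppose that a shattered set $X$ has size at least $(60r)^{12r}\ge2n(2r+1)^3$.
Some $N^r[v]$ contains all of $X$, so $X$ meets at most $(2r+1)^3$ cells.
One cell therefore contains disjoint sets $A,B\subseteq X$ of size $n$.
For each $(a,b)\in A\times B$, choose $y(a,b)$ with $N^r[y(a,b)]\cap X=\{a,b\}$.

Apply Lemma~\ref{lem:walk} to $A\times B$, and apply it again to the resulting subset with rows and columns exchanged.
At least $n^2/(3L)^{6r}$ entries remain, and on them $y$ has row depth and column depth at most $4^r$.
By Lemma~\ref{lem:sparse}, their number is at most $6\cdot4^rn$.
Hence
\[
 n\le6\cdot4^r(3L)^{6r}\le(6L)^{6r}.
\]
But $\log_2(30r)\le5r$ gives $L\le120r^2+3$, so $6L<(30r)^2$ and $(6L)^{6r}<n$, a contradiction.
\end{proof}

\section{An exponential lower bound}\label{sec:lower}

As in~\cite{Bringmann,Zhang}, we transmit subset labels by comparing them in two opposite directions at once.
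We make copies of the labels by folding, which doubles their number every two steps.

An \emph{$m$-line} is a sequence $u_1,\ldots,u_m\in\mathbb Z^3$ that takes the form $u_s=(s,s,-s)$ after a translation and a permutation of the coordinates.
These operations preserve the relation $\le$.

\begin{lemma}[Folding]\label{lem:fold}
Put $\varphi(i)=\min\{i,2m+1-i\}$.
For every $m$-line $u_1,\ldots,u_m$, there are points $v_1,\ldots,v_{2m}\in\mathbb Z^3$ and a $2m$-line $u'_1,\ldots,u'_{2m}$ such that
\[
 u_s\le v_i\iff s=\varphi(i),
 \qquad
 v_i\le u'_j\iff i=j.
\]
\end{lemma}

\begin{proof}
In coordinates where $u_s=(s,s,-s)$, take $v_i=(i,\,2m+1-i,\,-\varphi(i))$ and $u'_j=(j,\,2m+1-j,\,j)$.
The relation $u_s\le v_i$ says that $s\le\varphi(i)$ and $s\ge\varphi(i)$.
The relation $v_i\le u'_j$ says that $i\le j$ and $i\ge j$.
Finally, $u'_j-(0,2m+1,0)=(j,-j,j)$, so these points form a $2m$-line.
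\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $h=\lfloor(r-1)/2\rfloor\ge1$, $k=2^h$, and $m=2^k$.
Start with an $m$-line $V_0$, and label its points bijectively by the subsets of $\{1,\ldots,k\}$.
Folding $h$ times adds layers $V_1,\ldots,V_{2h}$, the last of which is a $km$-line.
A \emph{chain} is a sequence of points from successive layers, each $\le$ the next.
Every point of $V_{2h}$ is reached by a chain from exactly one point of $V_0$, and it inherits that label.
Each fold replaces the sequence of labels by itself followed by its reversal.
So $V_{2h}$ splits into $k$ blocks of $m$ consecutive points, and each block carries every label once.

From block $j$, delete the points whose label does not contain $j$.
In coordinates where the $km$-line is $(s,s,-s)$, let $V_{2h+1}$ consist of the targets
\[
 x_j=(jm,\ jm,\ -(j-1)m-1),\qquad1\le j\le k.
\]
Then $(s,s,-s)\le x_j$ exactly when $s$ is in block $j$.
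If $r=2h+2$, append a second copy of the targets as $V_r$.
Since the targets are pairwise incomparable, in both cases the point of $V_0$ labelled $S$ has a chain to $x_j\in V_r$ if and only if $j\in S$.

Choose $\varepsilon>0$ with $\varepsilon\|p\|_\infty\le1/4$ for all these points, and give $p\in V_t$ the cube centre $t\one-\varepsilon p$.
Layers whose indices differ by two or more have no edge between them.
The centres of $p\in V_t$ and $q\in V_{t+1}$ differ in coordinate $d$ by $1-\varepsilon(q_d-p_d)>0$, so they are adjacent exactly when $p\le q$.
The paths with at most $r$ edges from $V_0$ to $V_r$ are therefore precisely the chains, and the $k$ targets in $V_r$ are shattered.
\end{proof}

\section{Conclusion}

Theorems~\ref{thm:upper} and~\ref{thm:lower} place $f^*(r)$ between $2^{\Omega(r)}$ and $2^{O(r\log r)}$.
The factor $\log r$ in the exponent comes only from the choice among $L^3$ scales in Lemma~\ref{lem:step}.
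It is natural to ask whether an equally short argument can remove it.

\end{document}
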